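\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Vanishing below the rank via parabolic subgroups]
{Parabolic subgroups and cohomology of $L^p$-representations below the rank}
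\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader, Bader, Bader and Sauer proved that the cohomology of a lattice in a
simple group of higher rank, with coefficients in an $L^p$-representation
without invariant vectors, vanishes below the rank and is Hausdorff at the
rank. We give a short proof of this theorem for all $1\le p<\infty$, and of its
counterpart for semisimple groups. These results imply conjectures of Gromov
and Farb. The proof is an induction over the standard parabolic subgroups,
based on a Mautner lemma for cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of a recent vanishing theorem
for semisimple groups and their lattices. We treat connected Lie groups with
finite center together with simply connected groups over non-Archimedean local
fields of characteristic $0$. The conventions are fixed in \S\ref{ss:groups}.

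The basic example is $\Gamma=\SL_n(\bbZ)$ with $n\ge3$. Kazhdan's property (T)
amounts to the vanishing of $H^1(\Gamma,V)$ for all unitary representations
$V$. This has been extended in two directions. Hilbert spaces were replaced by
$L^p$-spaces in work of Bader--Furman--Gelander--Monod \cite{BFGM} and, for
$p=1$, of Bader--Gelander--Monod \cite{BGM}. For unitary representations
without invariant vectors, Bader--Sauer \cite{BaS} obtained vanishing in all
degrees up to $n-2$. The following theorem combines the two directions.

\begin{theorem}[Bader--Bader--Bader--Sauer, \cite{BBBS}]\label{thm:lattice}
Let $\Gamma$ be a lattice in a simple group $G$ of rank $r\ge2$. Let $\Omega$
be any measure space, let $1\le p<\infty$, and let $\Gamma$ act on
$V=L^p(\Omega)$ by linear isometries with $V^\Gamma=0$. Then
$H^n(\Gamma,V)=0$ for $n<r$, and $H^r(\Gamma,V)$ is Hausdorff.
\end{theorem}

Its core is a statement about the continuous cohomology of the ambient group.

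\begin{theorem}[\cite{BBBS}]\label{thm:group}
Let a semisimple group $G$ of rank $r$ act continuously by linear isometries on
an $L^p$-space $V$, where $1\le p<\infty$. Suppose that no non-compact simple
factor of $G$ has almost invariant vectors. Then $H^n(G,V)=0$ for $n<r$, and
$H^r(G,V)$ is Hausdorff.
\end{theorem}

Two conjectures are settled in \cite{BBBS} as consequences. The first is due to
Gromov.

\begin{corollary}[\cite{BBBS}]\label{cor:gromov}
For $1<p<\infty$, the $L^p$-cohomology of a symmetric space of non-compact type
and rank $r$ is zero below degree $r$ and Hausdorff in degree $r$.
\end{corollary}

The second is Farb's conjecture on fixed points in CAT(0) complexes, which
follows from the next statement.

\begin{corollary}[\cite{BBBS}]\label{cor:farb}
Let $\Gamma<G$ be as in Theorem~\ref{thm:lattice}, or an irreducible lattice in
a connected semisimple Lie group with finite center, property (T) and no
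compact factors. If $\Gamma$ acts simplicially on an $\bbR$-acyclic complex of
dimension less than $\rank G$, then some orbit is finite.
\end{corollary}

The original proof of Theorem~\ref{thm:group} is an induction over Levi
subgroups. To assemble their cohomology it uses von Heydebreck's theorem on the
opposition complex, together with a theory of measurable homological algebra
built for this purpose. Each step of the induction descends to the semisimple
part of a Levi subgroup and then to a cocompact lattice in it. This requires
the Borel--Harder existence theorem and Gorfine's spectral gap theorem for
tensor products. The way back uses a Hochschild--Serre spectral sequence and
the fixed point theorem of \cite{BGM}.

We need none of these tools. Our point is that Theorem~\ref{thm:group} holds
for every parabolic subgroup $P\le G$, with $r$ the semisimple rank of $P$, and
that this stronger statement (Theorem~\ref{thm:parabolic}) is easier to prove
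by induction. The key is a Mautner lemma for cohomology
(Proposition~\ref{prop:mautner}). Suppose that an element central in the Levi
factor contracts the unipotent radical of $P$ and fixes no non-zero vector.
Then, in every degree, $H^n(P,V)$ vanishes as soon as it is Hausdorff. So the
Hausdorff property gains one degree of vanishing for each smaller parabolic
subgroup. These subgroups are cocompact, and the Bruhat decomposition is enough
to assemble their cohomology.

Several ideas are borrowed. The division of the induction into three steps is
modeled on \cite{BBBS}, and we use the same input on decay of matrix
coefficients. The deduction of the Hausdorff property from an ultrapower is due
to Bader--Sauer \cite{BaS,BaS2} for discrete groups, following Shalom \cite{Sh}
in degree one. We carry it out directly for locally compact groups. The complex
of functions on flag manifolds in \S\ref{ss:bruhat} goes back to Borel--Serre
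\cite{BS76} and is classical in the $p$-adic theory \cite[Ch.~X]{BW}. Monod
\cite{Mo} proved its exactness for continuous functions and combined it with
the usual Mautner phenomenon to study bounded cohomology. The closest
predecessors of Proposition~\ref{prop:mautner} are the results on commuting
subgroups in \cite{BRS} and \cite[\S2.4]{BBBS}, and the use of the
$L$-projection for $p=1$ comes from \cite{BGM}. Finally, the passage to
non-uniform lattices follows \cite{BaS}. As in \cite{BaS,BBBS}, it rests on the
filling inequalities of Leuzinger--Young \cite{LY}.

\subsection*{The structure of the paper}
Background material is collected in \S\ref{s:prelim}. In \S\ref{s:lattice} we
transfer vanishing from a group to its lattices. The new argument is in
\S\ref{s:vanishing}, which ends with the proofs of Theorems~\ref{thm:lattice}
and~\ref{thm:group} and Corollary~\ref{cor:gromov}. For completeness,
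\S\ref{s:actions} recalls how Corollary~\ref{cor:farb} follows. No result of
\cite{BBBS} or \cite{BaS} is assumed.

\section{Preliminaries}\label{s:prelim}

\subsection{Semisimple groups}\label{ss:groups}
A \emph{semisimple group} is a finite product of groups of two kinds: connected
semisimple Lie groups with finite center, and groups $\mathbf G(k)$ with $k$ a
non-Archimedean local field of characteristic $0$ and $\mathbf G$ a connected,
simply connected, semisimple $k$-group. The real or complex points of a simply
connected semisimple group are of the first kind. \emph{Simple} means almost
simple. Simple groups of rank at least $2$ and their lattices have property
(T), and lattices in groups of the second kind are cocompact \cite{Ma}.

Let $G$ be a semisimple group. Fix a maximal split torus and a set $\Pi$ of
simple relative roots, so that $|\Pi|=\rank G$. For $I\subset\Pi$ let
$P_I=L_I\ltimes N_I$ be the standard parabolic subgroup whose Levi factor has
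simple roots $I$. Thus $P_\Pi=G$, and $B=P_\emptyset$ is minimal. We use the
following standard facts, see \cite{BT,BW,Ma}.

\begin{enumerate}[(G1),leftmargin=*]
\item $G$ acts continuously, properly and cocompactly by isometries on a proper
CAT(0) space $X$, a product of a symmetric space and Euclidean buildings. So
does each $P_I$, being closed and cocompact in $G$.
\item For $\alpha\in\Pi$, the closed subgroup $G_\alpha$ generated by the root
groups $U_\alpha$ and $U_{-\alpha}$ is non-amenable. It lies in $P_I$ if
$\alpha\in I$. It also lies in a simple factor of $G$, and it equals this
factor if the latter has rank one.
\item For $J\subset\Pi$ there is an element $a$ of the split torus which is
central in $L_J$ and satisfies $|\alpha(a)|>1$ for all
$\alpha\in\Pi\setminus J$. As $k\to\infty$, the maps $g\mapsto a^{-k}ga^k$
converge on $P_J$, locally uniformly, to the projection onto $L_J$. For
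$\alpha\in\Pi\setminus J$ and $u\in U_{\pm\alpha}$ we have
$a^{\mp k}ua^{\pm k}\to1$.
\item (Bruhat decomposition.) Let $J\subset I$. For $w$ in the Weyl group
$W_I=\langle s_\alpha:\alpha\in I\rangle$ put
$D(w)=\{\alpha\in I:\ell(ws_\alpha)>\ell(w)\}$. Then $P_I/P_J$ is the disjoint
union of the cells $BwP_J/P_J$ with $J\subset D(w)$. We call $\ell(w)$ the
length of such a cell. For each $l$, the cells of length less than $l$ form a
closed set. The projection $P_I/B\to P_I/P_J$ maps $C_w=BwB/B$ homeomorphically
onto $BwP_J/P_J$ if $J\subset D(w)$, and onto a cell of length less than
$\ell(w)$ otherwise.
\end{enumerate}

\subsection{Functional-analytic preliminaries}
Let $P$ be a locally compact second countable group. A \emph{Banach $P$-module}
is a complex Banach space $V$, possibly non-separable, with a continuous action
of $P$ by linear isometries. It is an \emph{$L^p$-module} if $V$ is isometric
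to $L^p(\Omega)$ for some measure space $\Omega$. The exponent $1\le p<\infty$
is fixed throughout. A closed subgroup $Q\le P$ \emph{has a gap} on $V$ if it
has no almost invariant vectors, that is, if there are a compact $K\subset Q$
and a constant $C$ with
\begin{equation}\label{eq:gap}
\norm v\le C\sup_{g\in K}\norm{gv-v}\qquad\text{for all }v\in V.
\end{equation}

For $p\ne2$, Lamperti's theorem \cite{La} says that a linear isometry of
$L^p(\Omega)$ is a weighted composition operator on the functions supported in
any given $\sigma$-finite set. This has two consequences. Each involves only
finitely many functions at a time, so it holds for arbitrary $\Omega$. First,
isometries commute with the \emph{truncation}
\[
\tau(f,h)=\sgn(f)\min(|f|,|h|),
\]
which is $1$-Lipschitz in each variable. Second, the Mazur map
$f\mapsto\sgn(f)|f|^{p/2}$, a uniform homeomorphism between unit spheres,
conjugates surjective linear isometries of $L^p(\Omega)$ to unitary operators
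on $L^2(\Omega)$. This gives the following well-known lemma.

\begin{lemma}[{\cite[\S4.a]{BFGM}}]\label{lem:mazur}
For every $L^p$-module $V$ of $P$ there is a unitary representation $V'$ such
that a closed subgroup has a gap, or a non-zero invariant vector, on $V$ if and
only if it has one on $V'$. In particular, a closed subgroup $Q$ with property
(T) and $V^Q=0$ has a gap on $V$.
\end{lemma}

Fix a non-principal ultrafilter $\omega$ on $\bbN$, and let $\ell^\infty(V)$ be
the space of bounded sequences in $V$.

\begin{lemma}\label{lem:mean}
For an $L^p$-space $V$ there is a bounded linear map
$m\colon\ell^\infty(V)\to V$ which is shift-invariant, sends convergent
sequences to their limits, and commutes with all surjective linear isometries
of $V$.
\end{lemma}

\begin{proof}
There is a bounded projection $V^{**}\to V$ commuting with these isometries.
For $p>1$ it is the identity. For $p=1$ it comes from the decomposition
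$V^{**}=V\oplus_1V_s$, whose second summand is unique
\cite[I.1.2 and IV.1.1]{HWW}. Apply this projection to the weak-$*$ limit along
$\omega$ of the averages $\frac1N\sum_{k<N}v_k$.
\end{proof}

For a Banach $P$-module $V$, let $\cE(V)\subset\ell^\infty(V)$ be the Banach
$P$-module of vectors whose orbit map is continuous. The \emph{continuous
ultrapower} $\widetilde V$ is the image of $\cE(V)$ in the ultrapower
$V_\omega$. By rescaling coordinates, every vector of $\widetilde V$ has a
preimage of the same norm, so $\widetilde V$ is a Banach $P$-module. For $K$
compact and $(f_k)_k\colon K\to\ell^\infty(V)$ continuous, equicontinuity gives
\begin{equation}\label{eq:sup}
\lim_\omega\,\sup_{x\in K}\norm{f_k(x)}=\sup_{x\in K}\,\lim_\omega\norm{f_k(x)}.
\end{equation}
This construction is standard, compare \cite[\S3.1]{LP}, and we claim no
novelty for the next lemma.

\begin{lemma}\label{lem:ultra}
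A closed subgroup with a gap on $V$ has a gap on $\widetilde V$. If $V$ is an
$L^p$-module, then so is $\widetilde V$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:gap} passes to $\widetilde V$ by \eqref{eq:sup}. The
second claim is clear for $p=2$, so let $p\ne2$. Then $\cE(V)$ is stable under
coordinatewise truncation. The ultrapower $V_\omega$ is a space
$L^p(\Omega',\mu)$ in which positively homogeneous continuous operations such
as $\tau$ are computed coordinatewise \cite{DK}. Hence $\widetilde V$ is a
closed $\tau$-stable subspace of $L^p(\Omega',\mu)$. For
$f,h\in\widetilde V$ it therefore contains
\[
f1_{\{h\ne0\}}=\lim_{t\to\infty}\tau(f,th)\qquad\text{and}\qquad
\sgn(h)|f|=\lim_{t\to\infty}\tau(th,f).
\]
Choose a maximal family of disjointly supported non-zero functions
$h_i\in\widetilde V$. By the first formula and maximality, $\widetilde V$ is
the $\ell^p$-sum of its subspaces $V_i=1_{\{h_i\ne0\}}\widetilde V$. Division
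by $h_i$ identifies $V_i$ with a closed subspace of $L^p(|h_i|^p\mu)$
containing $1$. By the second formula, this subspace is stable under absolute
values. It is then stable under real parts, since
$\operatorname{Re}f=\lim_{t\to\infty}(|t+f|-t)$. So it is a closed sublattice
containing the constants, that is, the $L^p$-space of a sub-$\sigma$-algebra.
\end{proof}

\subsection{Continuous cohomology}
For a Banach $P$-module $V$, the continuous cohomology $H^*(P,V)$ is computed
by the complex $C^n(P,V)=C(P^{n+1},V)^P$ with the homogeneous differential
$\delta$. These are Fr\'echet spaces for the seminorms
$\norm c_K=\sup_{\bg\in K^{n+1}}\norm{c(\bg)}$, with $K\subset P$ compact. We
write $Z^n$ and $B^n$ for cocycles and coboundaries, so $H^n$ is Hausdorff
exactly when $B^n$ is closed. An element of $C^n(P,\cE(V))$ is the same as a
pointwise bounded equicontinuous sequence in $C^n(P,V)$.

By a \emph{standard operator} we mean a continuous $P$-equivariant chain
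endomorphism of $C(P^{*+1},V)$ that fixes the constant functions in degree $0$.
We recall three basic facts, see \cite[Ch.~III]{Gu} or \cite[Ch.~IX]{BW}.

\begin{enumerate}[(C1),leftmargin=*]
\item A standard operator $S$ satisfies $1-S=\delta\eta+\eta\delta$ on
$C^*(P,V)$ for some continuous linear map $\eta$ of degree $-1$.
\item If $Q\le P$ is closed, then restriction $C(P^{*+1},V)^Q\to C^*(Q,V)$ is
an isomorphism in cohomology. For $P/Q$ compact this gives
$H^*(P,C(P/Q,V))\cong H^*(Q,V)$.
\item A surjective map of Banach modules is surjective on cochains, as it has a
continuous section by the Bartle--Graves theorem. Hence short exact sequences
of Banach modules yield long exact sequences.
\end{enumerate}

Let us say that $P$ has \emph{finite type} if it acts on a CAT(0) space as in
(G1), or if it is discrete of type $FP_\infty$. The cochains of such a group
can be regularized by a version of van Est's integration map.

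\begin{lemma}\label{lem:reg}
Let $P$ have finite type. There is a standard operator $S$, natural in the
Banach module $V$, and for each $n$ a compact set $K_n\subset P$, with the
following property. If a sequence $c_k\in C^n(P,V)$ is bounded for
$\norm\cdot_{K_n}$, then $(Sc_k)_k\in C^n(P,\cE(V))$.
\end{lemma}

\begin{proof}
In the discrete case, choose augmentation-preserving equivariant chain maps
$\phi$ from the homogeneous bar resolution to a free resolution that is
finitely generated in each degree, and $\psi$ in the other direction. Put
$Sc=c\circ\psi\circ\phi$. Take $K_n$ finite and such that $K_n^{n+1}$ supports
the $\psi$-images of a basis in degree $n$.

Now let $P$ act on $X$ as in (G1). Fix $o\in X$ and a left Haar measure. By
normalizing a bump function, choose a compactly supported Lipschitz function
$\rho$ on $X$ with $\int_P\rho(h^{-1}x)\,dh=1$ for all $x$. For
$\bg\in P^{n+1}$ define the simplex $\sigma_\bg\colon\Delta^n\to X$ inductively
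as the geodesic cone from $g_0o$ over $\sigma_{(g_1,\dots,g_n)}$. These
simplices are equivariant and compatible with faces. By convexity of the
metric, they depend continuously on $\bg$ and have locally bounded Lipschitz
constants. Write $f_h(t)=\rho(h^{-1}\sigma_\bg(t))$ and put
\[
\kappa(\bg,\bh)=\int_{\Delta^n}f_{h_0}\,df_{h_1}\wedge\dots\wedge df_{h_n},
\qquad
Sc(\bg)=\int_{P^{n+1}}\kappa(\bg,\bh)\,c(\bh)\,d\bh .
\]
Integrals of the first kind are continuous under uniform convergence with
bounded Lipschitz constants \cite[Example~3.2]{AK}, so they obey Stokes'
formula by approximation. Thus $\kappa$ is continuous. It is invariant under
the diagonal action of $P$ and compactly supported in $\bh$, locally uniformly
in $\bg$. Hence $S$ is continuous and equivariant, and it fixes constants in
degree $0$.

In $S\delta c$, a term omitting $h_i$ with $i\ge1$ vanishes, because
$\int_Pdf_h\,dh=d1=0$. In the term omitting $h_0$, integration over $h_0$
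leaves the kernel
$\int_{\Delta^{n+1}}df_{h_1}\wedge\dots\wedge df_{h_{n+1}}$. By Stokes' formula
this term equals $\delta Sc$. So $S$ is a standard operator.

Let $K_n=\{h\in P:h\supp\rho\cap\supp\rho\ne\emptyset\}$. If
$\kappa(\bg,\bh)\ne0$, then $h_0^{-1}h_i\in K_n$ for all $i$, and so
$\norm{c(\bh)}\le\norm c_{K_n}$ for equivariant $c$. Since
$\bg\mapsto\kappa(\bg,\cdot)$ is continuous into $L^1(P^{n+1})$, the cochains
$Sc$ with $\norm c_{K_n}\le1$ are pointwise bounded and equicontinuous.
\end{proof}

\section{From the ambient group to a lattice}\label{s:lattice}

This section is a condensed form of the method of \cite[\S6]{BaS}. Let $\Gamma$
be a lattice in a semisimple group $G$ of rank $r$, and let $V$ be a Banach
$\Gamma$-module. Let $\Ind V$ be the space of Bochner measurable maps
$f\colon G\to V$ with $f(\gamma x)=\gamma f(x)$ and
$\norm{f(\cdot)}\in L^p(\Gamma\backslash G)$. It is a Banach $G$-module under
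right translation, and an $L^p$-module if $V$ is one. We have
$(\Ind V)^G\cong V^\Gamma$.

\begin{proposition}\label{prop:lattice}
Assume that $\Gamma$ is cocompact, or that $\Gamma$ is irreducible and $G$ is a
Lie group of rank $r\ge2$ with property (T) and no compact factors. Then
$\Gamma$ has finite type. If $n<r$ and $H^n(G,\Ind V)=0$, then
$H^n(\Gamma,V)=0$.
\end{proposition}

Fix $o\in X$. For non-uniform lattices we need the following results.

\begin{theorem}\label{thm:filling}
Let $\Gamma$ be a torsion-free irreducible non-uniform lattice in a connected
center-free semisimple Lie group of rank $r\ge2$ without compact factors.
\begin{enumerate}[\rm(1),leftmargin=*]
\item {\rm(Margulis \cite{Ma}, Borel--Serre \cite{BS73})} $\Gamma$ acts freely
and cocompactly on a contractible simplicial complex $Y$.
\item {\rm(Lubotzky--Mozes--Raghunathan \cite{LMR})} The orbit map
$\Gamma\to X$ is a quasi-isometric embedding.
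\item {\rm(Leuzinger--Young \cite[Theorem~1.2]{LY})} There is $C$ such that,
for $2\le n<r$, every integral $(n-1)$-cycle $z$ in $Y$ bounds a chain of
$\ell^1$-norm at most $C\norm z_1^{n/(n-1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
A cocompact lattice has finite type by (G1). A non-uniform one has finite type
by Theorem~\ref{thm:filling}(1), since type $FP_\infty$ is unaffected by finite
kernels and finite index. Put $\beta(x)=d(xo,\Gamma o)$ for $x\in G$. We make
two observations in the non-uniform case.

\emph{The function $\beta$ has finite moments of all orders on
$\Gamma\backslash G$.} This is the usual concentration argument. Let $\mu$ be
the invariant probability measure. By property (T) there are a compact
$K\subset G$ and $\epsilon>0$ such that every set $A$ with $\mu(A)\le1/2$
satisfies $\mu(A\cup Ag)\ge(1+\epsilon)\mu(A)$ for some $g\in K$. With
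$R=\max_{g\in K}d(o,go)$, we get
$\mu(\beta>t-R)\ge(1+\epsilon)\mu(\beta>t)$ for large $t$. So the tail of
$\beta$ decays exponentially.

\emph{For $n<r$, each class in $H^n(\Gamma,V)$ contains a cocycle $c$ with}
\begin{equation}\label{eq:poly}
\norm{c(\gamma_0,\dots,\gamma_n)}\le
C\bigl(1+\max_{i,j}d(\gamma_io,\gamma_jo)\bigr)^N
\quad\text{\emph{for some} }C,N.
\end{equation}
Inflation along a quotient with finite kernel and transfer from a subgroup of
finite index are onto in cohomology and preserve such bounds. So we may assume
that Theorem~\ref{thm:filling} applies. Construct an equivariant chain map
$\phi\colon\bbZ[\Gamma^{*+1}]\to C_*(Y)$ degree by degree, starting from an
orbit map and always choosing fillings of least norm. By (2) in degree one and
(3) in higher degrees, $\norm{\phi(\gamma_0,\dots,\gamma_n)}_1$ satisfies a
bound of the form \eqref{eq:poly} for $n<r$. Let $\psi$ be an
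augmentation-preserving equivariant chain map in the other direction. For any
cocycle $c_0$, the cochain $c_0\circ\psi$ is bounded on the $n$-simplices of
$Y$, by cocompactness. So $c=c_0\circ\psi\circ\phi$ satisfies \eqref{eq:poly},
and it is cohomologous to $c_0$ by (C1).

Now let $c\in Z^n(\Gamma,V)$, subject to \eqref{eq:poly} if $\Gamma$ is
non-uniform. For $g\in G$, let $\nu_g$ be the probability measure on $\Gamma$
with $\nu_g(\gamma)$ proportional to $\max\{0,1+\beta(g)-d(go,\gamma o)\}$.
Then
\[
c'(\bg)=\sum_{\gamma_0,\dots,\gamma_n}
\nu_{g_0}(\gamma_0)\cdots\nu_{g_n}(\gamma_n)\,c(\gamma_0,\dots,\gamma_n)
\]
is a cocycle in $C(G^{n+1},V)^\Gamma$, which represents the class of $c$ by
(C1) and (C2). Put $\hat c(\bg)(x)=c'(xg_0,\dots,xg_n)$. Blanc's Shapiro lemma
\cite[Theorem~8.7]{Bl} states that $c'\mapsto\hat c$ induces an isomorphism
$H^n(\Gamma,V)\cong H^n(G,\Ind_{\mathrm{loc}}V)$. Here $\Ind_{\mathrm{loc}}V$
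is defined like $\Ind V$, with local $p$-integrability only.

If $d(o,g_io)\le R$ for all $i$, then the points $\gamma_io$ contributing to
$\hat c(\bg)(x)$ lie within distance $\beta(x)+2R+1$ of $xo$. Hence
\[
\norm{\hat c(\bg)(x)}\le C_R(1+\beta(x))^N .
\]
In the cocompact case this holds with $N=0$, as only finitely many
$\Gamma$-orbits of tuples contribute. By dominated convergence, $\hat c$ is a
continuous cocycle with values in $\Ind V$. By assumption it is a coboundary
there, hence also in $\Ind_{\mathrm{loc}}V$. So $c$ is a coboundary.
\end{proof}

\section{Vanishing of the cohomology of parabolic subgroups}\label{s:vanishing}

We keep the notation of \S\ref{ss:groups}. This section is devoted to the
following theorem, whose case $I=\Pi$ will give Theorem~\ref{thm:group}.

\begin{theorem}\label{thm:parabolic}
Let $I\subset\Pi$, and let $V$ be an $L^p$-module of $P_I$ on which $G_\alpha$
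has a gap for every $\alpha\in I$. Then $H^n(P_I,V)=0$ for $n<|I|$, and
$H^{|I|}(P_I,V)$ is Hausdorff.
\end{theorem}

The induction uses three propositions. The first turns the Hausdorff property
into vanishing.

\begin{proposition}\label{prop:mautner}
Let $P$ have finite type and let $V$ be an $L^p$-module of $P$. Suppose that
$a\in P$ fixes no non-zero vector, and that the maps $g\mapsto a^{-k}ga^k$
converge locally uniformly on $P$ as $k\to\infty$. If $H^n(P,V)$ is Hausdorff,
then it is zero.
\end{proposition}

The second passes from smaller parabolic subgroups to a larger one.

\begin{proposition}\label{prop:bruhat}
Let $V$ be a Banach $P_I$-module. If $H^n(P_J,V)=0$ whenever $J\subsetneq I$
and $n\le|J|$, then $H^n(P_I,V)=0$ for $n<|I|$.
\end{proposition}

The third gives the Hausdorff property one degree higher.

\begin{proposition}\label{prop:hausdorff}
Let $P$ have finite type and let $V$ be a Banach $P$-module. If
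$H^n(P,\widetilde V)=0$, then $H^{n+1}(P,V)$ is Hausdorff.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:parabolic} from the three propositions]
All $P_J$ have finite type by (G1). We argue by induction on $|I|$, for all
modules at once. The case $I=\emptyset$ is trivial, as $H^0$ is always
Hausdorff.

Let $J\subsetneq I$. By induction, $H^n(P_J,V)$ is zero for $n<|J|$ and
Hausdorff for $n=|J|$. Take $a\in P_J$ as in (G3), and pick
$\alpha\in I\setminus J$. If $av=v$, then for $u\in U_{\pm\alpha}$ we have
\[
\norm{uv-v}=\norm{a^{\mp k}ua^{\pm k}v-v}\longrightarrow0 .
\]
Thus $v$ is fixed by $G_\alpha$, so $v=0$. Proposition~\ref{prop:mautner} now
gives $H^{|J|}(P_J,V)=0$. Since $J$ was arbitrary,
Proposition~\ref{prop:bruhat} yields $H^n(P_I,V)=0$ for $n<|I|$.

By Lemma~\ref{lem:ultra}, what we have just proved applies to $\widetilde V$ as
well. Hence $H^{|I|}(P_I,V)$ is Hausdorff by Proposition~\ref{prop:hausdorff}.
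\end{proof}

\subsection{A Mautner lemma for cohomology}

\begin{proof}[Proof of Proposition~\ref{prop:mautner}]
The case $n=0$ is clear, so let $n\ge1$ and $c\in Z^n(P,V)$. Put
\[
c_k(\bg)=c(g_0a^k,\dots,g_na^k)=a^k\,c(a^{-k}g_0a^k,\dots,a^{-k}g_na^k).
\]
Right translation is a standard operator, so $c-c_k\in B^n(P,V)$. The functions
$a^{-k}c_k$ converge locally uniformly, and $a$ acts isometrically. Hence the
sequence $(c_k)$ is pointwise bounded and equicontinuous, and
$z=(c-c_k)_k$ lies in $Z^n(P,\cE(V))$.

Let $m\colon\cE(V)\to V$ be the module map given by Lemma~\ref{lem:mean}. Fix
$\bg$ and let $v=\lim_ka^{-k}c_k(\bg)$. Then
$m\bigl((c_k(\bg))_k\bigr)=m\bigl((a^kv)_k\bigr)$. This vector is fixed by $a$,
by shift-invariance, so it is zero. Therefore $m\circ z=c$, and it suffices to
show that $z$ is a coboundary.

Since $B^n(P,V)$ is closed, $\delta\colon C^{n-1}(P,V)\to B^n(P,V)$ is open.
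The image of the unit ball of $\norm\cdot_{K_{n-1}}$ thus absorbs the bounded
sequence $(c-c_k)$. In other words, $c-c_k=\delta b_k$ with
$\sup_k\norm{b_k}_{K_{n-1}}<\infty$. By Lemma~\ref{lem:reg}, $b=(Sb_k)_k$ lies
in $C^{n-1}(P,\cE(V))$. We have $\delta b=Sz$, and $Sz$ is cohomologous to $z$
by (C1).
\end{proof}

\subsection{Cohomological vanishing via the Bruhat decomposition}
\label{ss:bruhat}

\begin{proof}[Proof of Proposition~\ref{prop:bruhat}]
We may assume $q=|I|\ge1$. Consider the complex of Banach $P_I$-modules
\[
0\to E^0\xrightarrow{d}E^1\xrightarrow{d}\cdots\xrightarrow{d}E^q\to0,
\qquad
E^s=\bigoplus_{J\subset I,\ |J|=q-s}C(P_I/P_J,V).
\]
Here $I$ is ordered, and on the summand $J$ the map $d$ is the alternating sum
of the pullbacks to $P_I/P_{J\setminus\{\alpha\}}$, $\alpha\in J$. Note that
$E^0=V$.

We first check that the complex is exact in degrees $s<q$. This is the
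topological Solomon--Tits theorem of \cite{Mo}. Let $F_l$ be the subcomplex of
functions that vanish on all cells of length less than $l$. These subcomplexes
form a finite decreasing filtration. By (G4) and Dugundji's vector-valued
Tietze extension theorem,
\[
F_l/F_{l+1}\cong\bigoplus_{w\in W_I,\ \ell(w)=l}\ \
\bigoplus_{J\subset D(w)}C_0(C_w,V),
\]
where $C_0$ denotes continuous functions vanishing at infinity. By the last
sentence of (G4), each inner sum is a subcomplex. It is the augmented chain
complex of the simplex with vertex set $D(w)$, with coefficients in
$C_0(C_w,V)$. So it is exact if $D(w)\ne\emptyset$, and concentrated in degree
$s=q$ otherwise. This proves the asserted exactness.

For $1\le s\le q$ let $M^s=dE^{s-1}$, with the quotient norm. Then
$M^1\cong V$, and for $s<q$ we have exact sequences of Banach modules
$0\to M^s\to E^s\to M^{s+1}\to0$. By (C2) and the hypothesis,
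$H^n(P_I,E^s)=0$ for $s\ge1$ and $n\le q-s$.

We show by induction on $n$ that $H^n(P_I,M^s)=0$ in the same range. For $n=0$
this holds because $M^s\subset E^s$. For $1\le n\le q-s$ it follows from the
exact sequence
\[
H^{n-1}(P_I,M^{s+1})\to H^n(P_I,M^s)\to H^n(P_I,E^s).
\]
The case $s=1$ is the proposition.
\end{proof}

\subsection{The ultrapower argument}

\begin{proof}[Proof of Proposition~\ref{prop:hausdorff}]
Take $S$ and $K=K_n$ from Lemma~\ref{lem:reg}, and $\eta$ from (C1). For
$b\in C^n(P,V)$ we have
\begin{equation}\label{eq:homotopy}
b\equiv Sb+\eta\delta b\pmod{Z^n(P,V)}.
\end{equation}
Put $|b|=\inf\{\norm{b-z}_K:z\in Z^n(P,V)\}$. We claim that $\delta b_k\to0$
implies $|b_k|\to0$.

Suppose not. After passing to a subsequence, rescaling and subtracting
cocycles, we have $|b_k|=1$, $\norm{b_k}_K\le2$ and $\delta b_k\to0$. Then
$(Sb_k)_k\in C^n(P,\cE(V))$. Its image in $C^n(P,\widetilde V)$ is a cocycle,
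because $\delta Sb_k=S\delta b_k\to0$. By assumption this image is a
coboundary. Using (C3), lift a primitive to $(e_k)_k\in C^{n-1}(P,\cE(V))$,
where $e_k=0$ if $n=0$. Then \eqref{eq:homotopy} and \eqref{eq:sup} give
\[
1=\lim_\omega|b_k|\le\lim_\omega\norm{Sb_k-\delta e_k}_K
+\lim_\omega\norm{\eta\delta b_k}_K=0,
\]
a contradiction. This proves the claim.

Now let $\delta b_k\to0$. By the claim we can subtract cocycles so that
$\norm{b_k}_K\to0$. Choose $t_k\to\infty$ with $t_k\norm{b_k}_K$ bounded. By
Lemma~\ref{lem:reg}, the sequence $t_kSb_k$ is bounded in $C^n(P,V)$, so
$Sb_k\to0$. By \eqref{eq:homotopy}, $b_k\to0$ in the Fr\'echet space $C^n/Z^n$.
Thus $\delta\colon C^n/Z^n\to B^{n+1}$ is a topological isomorphism. It follows
that $B^{n+1}$ is complete, hence closed.
\end{proof}

\subsection{Cohomological applications}
To verify the hypothesis of Theorem~\ref{thm:parabolic} we use the classical
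quantitative form of property (T).

\begin{theorem}[Cowling \cite{Co}, Oh \cite{Oh}]\label{thm:decay}
Let $F$ be a simple group of rank at least $2$. There is $q<\infty$ such that
every unitary representation of $F$ without non-zero invariant vectors has a
dense subspace whose matrix coefficients lie in $L^q(F)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Theorem~\ref{thm:parabolic} with $I=\Pi$, it suffices to show that each
$G_\alpha$ has a gap on $V$. By Lemma~\ref{lem:mazur} we may assume for this
purpose that $V$ is unitary. Let $F$ be the simple factor containing
$G_\alpha$. If $F$ has rank one, then $G_\alpha=F$ and we are done. Otherwise,
by Theorem~\ref{thm:decay}, some tensor power $V^{\otimes N}$ has a dense
subspace with coefficients in $L^2(F)$. It is therefore weakly contained in the
regular representation of $F$ \cite[Theorem~1]{CHH}, and its restriction to
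$G_\alpha$ is weakly contained in that of $G_\alpha$. As $G_\alpha$ is
non-amenable, it has no almost invariant vectors in $V^{\otimes N}$, hence none
in $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The $L^p$-module $\Ind V$ has no non-zero invariant vectors, so $G$ has a gap
on it by Lemma~\ref{lem:mazur}. Theorem~\ref{thm:group} and
Proposition~\ref{prop:lattice} give $H^n(\Gamma,V)=0$ for $n<r$.

Since $\Gamma$ has property (T), it has a gap on $V$. By Lemma~\ref{lem:ultra},
$\widetilde V$ is again an $L^p$-module without non-zero invariant vectors.
Hence $H^{r-1}(\Gamma,\widetilde V)=0$, and $H^r(\Gamma,V)$ is Hausdorff by
Proposition~\ref{prop:hausdorff}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gromov}]
The $L^p$-cohomology in question is $H^*(G,L^p(G))$, where $G$ is the identity
component of the isometry group \cite{BR}. The simple factors of $G$ are
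non-amenable. So they have a gap on $L^2(G)$, and by the Mazur map on $L^p(G)$.
Now apply Theorem~\ref{thm:group}.
\end{proof}

\section{Actions on simplicial complexes}\label{s:actions}

The argument in this section is that of \cite[\S6]{BBBS}.

\begin{proof}[Proof of Corollary~\ref{cor:farb}]
Let $Y$ be the complex and $d$ its dimension. We may assume $d\ge1$, so that
$\rank G\ge2$. Suppose that all orbits are infinite. Let $V_n$ be the
$\ell^1$-completion of the simplicial chain group $C_n(Y;\bbC)$. Then
$V_n^\Gamma=0$. We claim that $H^n(\Gamma,V_n)=0$ for $0\le n\le d$.

For $G$ simple this is Theorem~\ref{thm:lattice}. In the other case, by
Lemma~\ref{lem:mazur}, Theorem~\ref{thm:group} and
Proposition~\ref{prop:lattice}, it suffices to show that no simple factor $F$
fixes a non-zero $f\in\Ind V_n$. After convolving, we may take
$f\colon G\to V_n$ continuous. It maps the dense set $\Gamma F$ into the orbit
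$\Gamma f(1)$. So each coordinate of $f$ takes values in the countable closed
set consisting of $0$ and the coordinates of $\pm f(1)$. Since $G$ is
connected, $f$ is constant, with value in $V_n^\Gamma=0$. This proves the
claim.

As $Y$ is acyclic, there is an augmentation-preserving equivariant chain map
$\bbC[\Gamma^{*+1}]\to C_*(Y;\bbC)$. Its components are cochains
$c_n\in C^n(\Gamma,V_n)$ with $\delta c_n=\partial c_{n+1}$ and $c_{d+1}=0$.
Put $b_{d+1}=0$. For $n=d,\dots,0$ in turn, $c_n-\partial b_{n+1}$ is a
cocycle, so by the claim it equals $\delta b_n$ for some
$b_n\in C^{n-1}(\Gamma,V_n)$, where $b_0=0$. Thus $c_0=\partial b_1$. This is
impossible, since the augmentation is $1$ on the values of $c_0$ and vanishes
on $\partial V_1$.
\end{proof}

\end{document}
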